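\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\To{\longrightarrow}
\newcommand\into{\hookrightarrow}
\newcommand\Wedge{{\textstyle\bigwedge}}
\newcommand\sst{\mathrm{ss}}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\rk{rank}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\RHom{RHom}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{keythm}{Theorem}
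\renewcommand\thekeythm{\Alph{keythm}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Pfaffians, mirror quintics and Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
Segal and Thomas embedded the derived category of a general quintic threefold, and of some other linear Pfaffian loci, into that of a Fano manifold. We construct such embeddings for all smooth Pfaffian and determinantal loci of the expected codimension, with entries of any positive degrees. We do the same for Newton-nondegenerate complete intersections in toric varieties and orbifolds, such as the mirror quintic. We also show that the corresponding statement for arbitrary families of varieties is false.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We work over $\C$. Choose a $7\times7$ skew matrix $\phi$ of forms of degree $d\ge1$ on $\P^6$, and suppose that
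$$Y:=\{\rk\phi\le4\}\ \subset\ \P^6$$
is a smooth threefold. It is Calabi--Yau for $d=1$ and of general type otherwise. Put $b=15d-6$ and form the projective bundle
$$\widehat P:=\P\big(\cO^{\oplus7}\oplus\cO(-1)^{\oplus b}\big)\To\P^b,$$
which contains $\P^6\times\P^b$. Extend the entries of $\phi$ to general sections of $\cO_{\widehat P}(d)$, call the resulting matrix $\widehat\phi$, and set
$$X:=\big\{(z,S)\,:\,\operatorname{im}\widehat\phi(z)\subset S\big\}\ \subset\ \widehat P\times\Gr(4,7).$$
Then $X$ is a smooth Fano variety. It contains $Y\times\P^b$ with normal bundle $\cO(1,-1)^{\oplus b}$, and this correspondence gives a fully faithful functor $D^b(Y)\into D^b(X)$.

Whenever such a functor exists, with $X$ a smooth Fano variety, one calls $Y$ a \emph{Fano visitor} and $X$ a \emph{Fano host} of $Y$. The example above is a case of our first result.

\begin{keythm}\label{A}
Let $Z$ be a smooth projective toric variety or a rational homogeneous space. Let $L$ be a line bundle on $Z$, let $E$ and $F$ be sums of line bundles, and let $\phi$ be a section of
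$$\Wedge^2E\otimes L,\qquad\Sym^2E\otimes L\qquad\text{or}\qquad E\otimes F.$$
Assume that this bundle is ample. If the scheme $\{\rk\phi\le t\}\subsetneq Z$ is smooth of the expected codimension, then each of its components is a Fano visitor.\footnote{In the skew case $t$ is even and the scheme is defined by Pfaffians. In the other cases it is defined by minors.}
\end{keythm}

The case $t=0$ covers every smooth complete intersection of ample divisors in $Z$.

In the toric case we can trade ampleness for a transversality condition. Call Laurent polynomials $f_1,\dots,f_c$ \emph{nondegenerate} if, for every weight vector and at every point of the torus, those initial forms of the $f_j$ which vanish have linearly independent differentials. Once the monomials are fixed, this holds for general coefficients \cite{Kh}.

\begin{keythm}\label{B}
Let $Y$ be the closure, in a projective toric variety or a projective toric orbifold, of the common zero locus of nondegenerate Laurent polynomials. If $Y$ is smooth and connected, then it is a Fano visitor.
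\end{keythm}

The host is a manifold even when $Y$ is an orbifold. The theorem applies to the mirror quintic, to the general member of every Batyrev--Borisov family of Calabi--Yau varieties, and to the classical Godeaux surface; see Section \ref{examples}. Both theorems are deduced from a single construction, Theorem \ref{general}.
\medskip

Segal and Thomas \cite{ST} considered the degeneracy locus of a generic $n\times n$ skew matrix of \emph{linear} forms on $\P^{k-1}$. They embedded its derived category into that of a linear section of $\Gr(2,n)$, provided that $k\le\min(n,10)$ for $n$ odd, or $k\le\min(n/2,6)$ for $n$ even. That section is Fano when $k<n$, and $(n,k)=(10,5)$ gives a host for the general quintic threefold. Rennemo and Segal \cite{RS} developed this into a homological projective duality for odd $n$, with partial results for even $n$. Linear determinantal loci were treated in \cite{BBF}. Theorem \ref{A} extends the existence of a host to entries of any degree and to any corank, with no genericity assumption. Our hosts are different varieties from those of \cite{ST}, and we do not describe the complement of $D^b(Y)$.

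The closest results to ours use the Cayley trick. With it Kiem, Kim, Lee and Lee \cite{KKLL} proved that all smooth complete intersections in projective space are Fano visitors. Kiem and Lee \cite[Theorem 3.1]{KL} allowed other ambient spaces, subject to an inequality between the equations and the canonical class. For weighted complete intersections and for the Godeaux surface they found hosts which are orbifolds, and left open whether smooth ones exist. Other known visitors include curves \cite{FK,Na}, general Enriques surfaces \cite{Ku}, many K3 surfaces of Picard rank one \cite{Ar}, and certain degeneracy loci \cite{Tu}.

As in \cite{KKLL}, we gain positivity by adding variables. We do not add equations to remove them again. We instead make them sections of $\cO(-1)$ over an auxiliary projective space, so that $Y$ is the base of a standard flip in the sense of Bondal and Orlov \cite{BO}. This lets us raise $-K$ as far as we like, in any ample direction.
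\medskip

Bondal has asked whether \emph{every} smooth projective variety is a Fano visitor (see \cite{BBF,KKLL}). We do not settle this. However, our construction can be carried out in families, as can those of \cite{ST,KKLL}, and we prove that no construction with this property reaches all varieties. The existence of hosts in families is asked about in \cite[\S5]{KKLL}.

\begin{keythm}\label{C}
There is a smooth projective family of threefolds over the nodal curve $\{uv=0\}\subset\C^2$ such that every fibre is a Fano visitor, but no family of Fano hosts exists over any neighbourhood of the node, even the first-order one.
\end{keythm}

\section{Setup and the general theorem}\label{setup}

Let $Z$ be a smooth projective toric variety with boundary divisors $D_1,\dots,D_N$; our reference for toric geometry is \cite{CLS}. Let $T$ be the torus with character group $\Pic Z$, which we write additively, and let $\C_L$ be the one-dimensional representation of weight $L$. Then
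$$Z=V^{\sst}/T,\qquad V=\bigoplus_{i=1}^N\C_{D_i}.$$
Here $V^{\sst}$ is the semistable locus for any ample class, and $T$ acts freely on it. Sections of $L$ are polynomials of degree $L$ in the coordinates $x_1,\dots,x_N$. A representation of $T$ gives a vector bundle on any free quotient by $T$, and we use the same letter for both.

Fix a representation $R=\bigoplus_{j=1}^c\C_{L_j}$. Our input is a smooth $T$-variety $M$ with equivariant maps
$$v\colon M\To V\qquad\text{and}\qquad s=(s_1,\dots,s_c)\colon M\To R,$$
satisfying three conditions.
\begin{itemize}
\item[(a)] The map $(v,s)\colon M\to V\times R$ is proper.
\item[(b)] The line bundle $-K_M$ is ample.
\item[(c)] The map $s$ is a submersion at each point of $s^{-1}(0)\cap v^{-1}(V^{\sst})$.
\end{itemize}
These conditions ensure that
\begin{equation}\label{Y}
Y:=\big\{m\in M\,:\,v(m)\in V^{\sst},\ s(m)=0\big\}\big/T
\end{equation}
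is smooth and projective.

The basic case is $M=V$ with $v$ the identity. Then (a) and (b) are automatic, and $Y$ is a smooth complete intersection in $Z$. In this case we call $s$ \emph{nondegenerate} if, for each torus orbit $O\subset Z$ and each $z\in O$, those restrictions $s_j|_O$ which vanish at $z$ have independent differentials there. Equivalently, the divisors $\{s_j=0\}$ and $D_i$ are all smooth and meet transversely.

Suppose that the fan of $Z$ refines the normal fans of the Newton polytopes of Laurent polynomials $f_1,\dots,f_c$. Then each $f_j$ defines a section $s_j$ of a line bundle on $Z$, whose restrictions to the orbits are given by the initial forms of $f_j$. So this notion of nondegeneracy agrees with the one in the Introduction. When it holds, $Y$ is the closure of $\{f_1=\dots=f_c=0\}$.

\begin{thm}\label{general}
Let $(M,v,s)$ satisfy (a), (b) and (c). Suppose that either
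\begin{itemize}
\item[(i)] every $L_j$ is ample on $Z$, or
\item[(ii)] $M=V$, $v$ is the identity and $s$ is nondegenerate.
\end{itemize}
Then every connected component of $Y$ is a Fano visitor.
\end{thm}

\section{Building the host}\label{host}

In this section we prove Theorem \ref{general}.

\subsection{Repeating the coordinates}

Choose an effective invariant divisor
$$\Theta=\sum b_iD_i,\qquad b:=\sum b_i.$$
Eventually we will take $\Theta$ to be sufficiently ample. Put
$$V':=\bigoplus_i\C_{D_i}^{\oplus b_i}\qquad\text{and}\qquad\overline V:=V\oplus\big(V'\otimes\C^{b+1}\big),$$
so that $\dim V'=b$ and $\det V'=\Theta$. We write a point of $\overline V$ as $(x,\tau)$, where $\tau=(\tau_1,\dots,\tau_N)$ and $\tau_i\in\C_{D_i}^{\oplus b_i}\otimes\C^{b+1}$. Define its \emph{shadow} $x'\in V$ by
$$x'_i=\begin{cases}1&\text{if }\tau_i\ne0,\\ x_i&\text{if }\tau_i=0.\end{cases}$$
Let $\overline V^{\sst}$ be the set of points whose shadow lies in $V^{\sst}$, and let $\overline Z=\overline V^{\sst}/T$. Passing from $Z$ to $\overline Z$ is the simplicial wedge construction of toric topology \cite{BBCG}.

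\begin{lem}\label{wedge}
The torus $T$ acts freely on $\overline V^{\sst}$, the quotient $\overline Z$ is projective, and a character which is ample on $Z$ is ample on $\overline Z$.
\end{lem}

\begin{proof}
A point has the same stabiliser as its shadow. The monomials of degree $L$ on $\overline V$ are obtained from those on $V$ by replacing some factors $x_i$ by coordinates of $\tau_i$. Hence the only invariant functions on $\overline V$ are constants. Also, some monomial of degree $L$ is nonzero at $(x,\tau)$ if and only if some monomial of degree $L$ is nonzero at $x'$. So for every ample $L$ the semistable locus is $\overline V^{\sst}$, and $\overline Z$ is the projective GIT quotient, polarised by $L$.
\end{proof}

Now restrict $\tau$ to the total space of $V'\otimes\cO(-1)$ over $\P^b$, by setting
$$\widehat M:=\big\{(m,\ell,\tau)\,:\,m\in M,\ \ell\in\P^b,\ \tau\in V'\otimes\ell,\ (v(m),\tau)\in\overline V^{\sst}\big\}.$$
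This is a smooth variety with a free action of $T$. Let $\Gamma$ be the finite-dimensional space of equivariant polynomial maps $\gamma\colon\overline V\to R$ which vanish on $V=\{\tau=0\}$. Our host will be
\begin{equation}\label{X}
X:=\big\{(m,\ell,\tau)\in\widehat M\,:\,s(m)+\gamma(v(m),\tau)=0\big\}\big/T
\end{equation}
for a general $\gamma\in\Gamma$.

\subsection{Smoothness}

\begin{prop}\label{smooth}
Under either hypothesis of Theorem \ref{general}, the equations \eqref{X} are transverse for general $\gamma$. So $X$ is smooth of dimension $\dim Y+2b$.
\end{prop}

\begin{proof}
By generic smoothness it suffices to show that
$$\Psi\colon\widehat M\times\Gamma\To R,\qquad\Psi(m,\ell,\tau,\gamma)=s(m)+\gamma(v(m),\tau),$$
is a submersion at each of its zeros. Where $\tau=0$ this follows from (c), by varying $m$ alone.

So fix a zero with $\tau\ne0$. Write $x=v(m)$, let $x'$ be the shadow of $(x,\tau)$, and define disjoint sets
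$$I_+=\{i:\tau_i\ne0\}\ne\emptyset,\qquad I_0=\{i:x'_i=0\}.$$
Call an index $j$ \emph{free} if some monomial of degree $L_j$ on $V$ involves a variable from $I_+$ and no variable from $I_0$. In such a monomial, replace each $x_i$ with $i\in I_+$ by a coordinate of $\tau_i$ which is nonzero at our point. The result vanishes on $V$ but not at $(x,\tau)$. Adding multiples of it to $\gamma_j$ shows that
\begin{equation}\label{free}
\C_{L_j}\subset\operatorname{im}d\Psi\quad\text{for every free }j.
\end{equation}

\emph{Case (i).} Monomials of degree $L_j$ are lattice points in the polytope of $L_j$, and a monomial involves $x_i$ exactly when it lies off the $i$th facet. Since $L_j$ is ample, this is a simple lattice polytope whose normal fan is the fan of $Z$. Since $x'\in V^{\sst}$, the facets indexed by $I_0$ meet in a nonempty face, which is contained in no other facet. So for any $i\in I_+$ this face has a vertex off the $i$th facet. Thus every $j$ is free, and we are done.

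\emph{Case (ii).} Let $J$ be the set of indices which are not free. Consider the subspace
$$\Lambda=\big\{x_i=0\text{ for }i\in I_0,\ \ \tau_i=0\text{ for }i\notin I_+\big\}\subset\overline V,$$
which contains both $(x,\tau)$ and $(x',0)$. For $j\in J$, a monomial of degree $L_j$ which is not identically zero on $\Lambda$ involves only the variables
\begin{equation}\label{rest}
x_i,\qquad i\notin I_0\cup I_+.
\end{equation}
So $\gamma_j$ vanishes on $\Lambda$, and $s_j|_\Lambda$ depends only on the variables \eqref{rest}. These take the same values at $x$ and $x'$, hence $s_j(x')=0$ for $j\in J$.

Apply nondegeneracy at the image of $x'$ in $Z$. It says that the functions $s_j|_\Lambda$ for $j\in J$ have independent differentials in the variables \eqref{rest}. Varying these variables keeps us inside $\Lambda$, so $\operatorname{im}d\Psi$ surjects onto $\bigoplus_{j\in J}\C_{L_j}$. Together with \eqref{free}, this shows that $d\Psi$ is surjective.
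\end{proof}

From now on $\gamma$ is general.

\subsection{The anticanonical class}

By (a) and (b) there are an integer $e>0$, a finite-dimensional representation $W=\bigoplus\C_{W_k}$ of $T$, and an equivariant closed embedding
\begin{equation}\label{embed}
M\into V\times R\times\P(W)
\end{equation}
lifting $(v,s)$, such that $\cO_{\P(W)}(1)$ restricts to $-eK_M$ as a linearised bundle. These choices do not depend on $\Theta$. So we can choose $\Theta$ such that
\begin{equation}\label{big}
e\Big(\Theta-\sum_jL_j\Big)-W_k\quad\text{is ample on $Z$ for all }k.
\end{equation}

\begin{prop}\label{fano}
If \eqref{big} holds then $X$ is projective and $-K_X$ is ample.
\end{prop}

\begin{proof}
On the locus \eqref{X} the value $s(m)$ is determined by $(v(m),\tau)$. So \eqref{embed} induces a closed embedding
$$X\into\P^b\times\P_{\overline Z}(W),$$
where the second factor is the bundle of lines in $W$. Let $h$ be the hyperplane class of $\P^b$, and let $\xi$ be the class of $\cO(1)$ on the second factor. As linearised bundles,
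$$-K_{\widehat M}=-K_M+(b+1)h+\det\big(V'\otimes\cO(-1)\big)=-K_M+h+\Theta.$$
Since $T$ acts trivially on its Lie algebra, adjunction gives
\begin{equation}\label{K}
-K_X=-K_M+h+\Theta-\sum_jL_j.
\end{equation}
So $-eK_X$ is the restriction of $eh+\xi+e\big(\Theta-\sum L_j\big)$. By Lemma \ref{wedge} the classes \eqref{big} are ample on $\overline Z$. This means that $\xi+e\big(\Theta-\sum L_j\big)$ is ample on $\P_{\overline Z}(W)$, and the result follows.
\end{proof}

\subsection{The embedding}

The coordinate $\tau$ is a section of the rank $b$ bundle $\cN=V'\otimes\cO_{\P^b}(-1)$ on $X$. Comparing \eqref{X} with \eqref{Y}, we see that its zero scheme is $Y\times\P^b$. This has codimension $b$, so its normal bundle is $\cN$. We have maps
$$Y\stackrel{p}{\longleftarrow}Y\times\P^b\stackrel{i}{\To}X,$$
and we can use the calculation of \cite{BO} for standard flips. All functors are derived.

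\begin{prop}\label{ff}
The functor $i_*p^*\colon D^b(Y)\to D^b(X)$ is fully faithful.
\end{prop}

\begin{proof}
The kernel of $i^*i_*$ has cohomology sheaves $\Delta_*\Wedge^k\cN^\vee$ in degrees $-k$. So for $\cE\in D^b(Y)$, the cone of the counit $i^*i_*p^*\cE\to p^*\cE$ is an iterated extension of shifts of $p^*\cE\otimes\Wedge^k\cN^\vee$ with $1\le k\le b$. For these $k$, and any $\cF\in D^b(Y)$,
$$\RHom\big(p^*\cE\otimes\Wedge^k\cN^\vee,\,p^*\cF\big)=\RHom\big(\cE,\,\cF\otimes\Wedge^kV'\big)\otimes R\Gamma\big(\P^b,\cO(-k)\big)=0.$$
Therefore
\[\RHom(i_*p^*\cE,i_*p^*\cF)=\RHom(p^*\cE,p^*\cF)=\RHom(\cE,\cF).\qedhere\]
\end{proof}

If $Y_0$ is a component of $Y$, then the component of $X$ containing $Y_0\times\P^b$ is a Fano host for $Y_0$. This proves Theorem \ref{general}.

\begin{rem}
For $M=V$ we can take $e=1$, and \eqref{big} says that $\Theta-K_Z-\sum L_j$ is ample. For a Calabi--Yau complete intersection in projective space this allows $b=1$, so that $\dim X=\dim Y+2$. This is the least possible dimension by \cite{KL}, where it is attained for $Y$ general or of codimension at most two.
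\end{rem}

\begin{rem}
The construction also works for any quasi-smooth complete intersection $Y$, of degrees $d_j$, which avoids the orbifold points of a weighted projective space $\P(w_1,\dots,w_N)$. Take $T=\C^*$ and $M=V$, give $V'=\C^b$ weight one, and put $\overline V^{\sst}=\overline V\setminus0$. Points with $\tau\ne0$ have trivial stabiliser, so $X$ contains no orbifold points. Powers of the coordinates of $\tau$ give \eqref{free} for all $j$, so $X$ is smooth. By \eqref{K} it is Fano once $b>\sum d_j-\sum w_i$, and Proposition \ref{ff} is unchanged.
\end{rem}

\section{Pfaffians and other degeneracy loci}

Here we deduce Theorem \ref{A} from Theorem \ref{general}(i). To free the letter $Z$, write $Z_0$ for the ambient variety of Theorem \ref{A}. We will take $M=M_1\times M_2$, where $M_1$ accounts for $Z_0$ and $M_2$ for the rank condition.

If $Z_0$ is toric, put $Z=Z_0$ and $M_1=V$, and let $v_1\colon M_1\to V$ be the identity.

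If $Z_0$ is homogeneous, let $H_1,\dots,H_\rho$ be its fundamental line bundles. Put $V_i=H^0(H_i)^\vee$ and $Z=\prod\P(V_i)$. Then $Z$ and $Z_0$ have the same Picard group and the same ample cone. Let $M_1$ be the total space of $\bigoplus H_i^{-1}$, with its natural proper map $v_1$ to $V=\bigoplus V_i$. The tangent bundle of $Z_0$ is globally generated, so $-K_{Z_0}$ has degree at least 2 on each Schubert line. Hence $-K_{Z_0}-\sum H_i$ is ample, and so is its pullback $-K_{M_1}$ under the affine map $M_1\to Z_0$.

In both cases $Z_0=v_1^{-1}(V^{\sst})/T$. We can regard $E$, $F$ and $L$ as representations of $T$, of dimensions $n$, $n'$ and $1$. Then $\phi$ is an equivariant map $M_1\to R$, where $R$ is the relevant space of matrices. All the weights of $R$ are ample.

For $M_2$ we use the standard resolution of $\{\rk\le t\}\subset R$; see \cite[Chapter 6]{We}. It is the total space of the following vector bundle, where $S$ and $S'$ are tautological subbundles.
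$$
\renewcommand\arraystretch{1.3}
\begin{array}{c|c|c|c}
R&\text{base}&\text{bundle}&-K_{M_2}\\ \hline
\Wedge^2E\otimes L&\Gr(t,E)&\Wedge^2S\otimes L&\cO(n-t+1)\\
\Sym^2E\otimes L&\Gr(t,E)&\Sym^2S\otimes L&\cO(n-t-1)\\
E\otimes F&\Gr(t,E)\times\Gr(t,F)&S\otimes S'&\cO(n-t,\,n'-t)
\end{array}
$$
The last column ignores the linearisation. It is ample except for symmetric matrices with $t=n-1$. In that case the locus is the ample hypersurface $\{\det\phi=0\}$, which we treat as the zero locus of a $1\times1$ matrix instead.

Let $r\colon M_2\to R$ be the natural proper map, and define
$$v(m_1,m_2)=v_1(m_1),\qquad s(m_1,m_2)=\phi(m_1)-r(m_2).$$
We have just checked (b). The map $(v,s)$ is the composition of $\mathrm{id}\times r$, an automorphism of $M_1\times R$, and $v_1\times\mathrm{id}$. So it is proper, which is (a). The next lemma therefore completes the proof of Theorem \ref{A}.

\begin{lem}
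Suppose that $D=\{\rk\phi\le t\}\subsetneq Z_0$ is smooth of the expected codimension. Then (c) holds, and the scheme $Y$ of \eqref{Y} is isomorphic to $D$.
\end{lem}

\begin{proof}
The minors or Pfaffians defining $D$ vanish to second order at any matrix of rank less than $t$. If $\phi$ had rank less than $t$ at some point, then the tangent space of $D$ there would be that of $Z_0$, which is impossible. So $\phi$ has rank exactly $t$ along $D$.

On the open set $\{\rk\ge t\}\subset R$ the same equations define the smooth stratum $R_t$ of matrices of rank $t$, and over this open set $r$ is an isomorphism onto $R_t$. This gives $Y\cong D$. The scheme $\phi^{-1}(R_t)$ is smooth of the same codimension as $R_t$ precisely where $\phi$ is transverse to $R_t$, and this transversality is (c).
\end{proof}

\begin{rem}
When $\dim Z_0$ is large, $D$ is singular for every $\phi$. This is the source of the bounds $k\le6$ and $k\le10$ in \cite{ST}. Condition (c) still holds for general $\phi$, by Bertini's theorem, because $R$ is globally generated on $Z_0$. Then $Y\to D$ is a resolution of singularities, and Theorem \ref{general} gives a Fano host for it in all dimensions.
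\end{rem}

\section{Windows and toric orbifolds}

We now prove Theorem \ref{B}.

Suppose first that the ambient space is a projective toric variety. Choose a smooth projective toric variety $Z$ whose fan refines both the given fan and the normal fans of the Newton polytopes. The closure $\widetilde Y\subset Z$ of our zero locus is a Fano visitor by Theorem \ref{general}(ii). The map $\widetilde Y\to Y$ is a birational morphism of smooth projective varieties, so pullback embeds $D^b(Y)$ into $D^b(\widetilde Y)$. Thus $Y$ is a Fano visitor.

\subsection{Removing the stabilisers}

By a projective toric orbifold we mean a stack $[U/G]$ of the following kind. The group $G$ is a subtorus of $(\C^*)^N$ with no nonconstant invariant polynomials on $\C^N$. The set $U\subset\C^N$ is the nonempty semistable locus of a character $\theta$, and $G$ acts on it with finite stabilisers. The open torus is $(\C^*)^N/G$. See \cite[\S3.1]{Ir} for the comparison with stacky fans.

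Bergh, Lunts and Schn\"urer \cite{BLS} proved that the derived category of a smooth projective orbifold is admissible in that of some smooth projective variety. In particular it is generated by one object under shifts, cones and summands, and we will use this. We also need control over the variety, which the next result provides. Together with Theorem \ref{general}(ii) it finishes the proof of Theorem \ref{B}.

\begin{prop}
Let $Y\subset[U/G]$ be as in Theorem \ref{B}. Then $D^b(Y)$ embeds into $D^b(Y')$, where $Y'$ is a connected nondegenerate complete intersection in a smooth projective toric variety.
\end{prop}

\begin{proof}
Pull the Laurent polynomials back to $(\C^*)^N$. They remain nondegenerate, and $Y=[\widehat Y/G]$, where $\widehat Y\subset U$ is the closure of their zero locus. It is smooth and connected.

\emph{Step 1: compactifying.} Let $\P^N\supset\C^N$ carry the bundle $A_0=\cO(k)$, linearised by $\theta$. The monomials of weight $m\theta$ have degree at most $Cm$ for some constant $C$. For $k>C$ they give all the invariant sections of powers of $A_0$, and these vanish at infinity. So the stable and semistable loci of $\P^N$ both equal $U$.

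Choose a toric birational morphism $\pi\colon P\to\P^N$, with $P$ smooth and projective, whose fan refines the normal fans of the Newton polytopes. Let $A$ be an ample linearised bundle on $P$, and polarise $P$ by $k'\pi^*A_0+A$. The weight polytope of a point $y\in P$ is the Minkowski sum
$$k'\Delta_{A_0}(\pi(y))+\Delta_A(y).$$
Only finitely many polytopes occur as summands, and the origin is either interior or exterior to $\Delta_{A_0}(\pi(y))$. So for $k'\gg0$ we have $P^{\sst}=\pi^{-1}(U)$.

The closure $\widetilde Y\subset P$ of our zero locus is a $G$-invariant nondegenerate complete intersection. The map $\widetilde Y^{\sst}\to\widehat Y$ is proper, birational and equivariant, so pullback embeds $D^b(Y)$ into $D^b([\widetilde Y^{\sst}/G])$.

\emph{Step 2: lifting to a window.} For a linearised reductive group action on a smooth projective variety, the equivariant derived category has a full triangulated subcategory on which restriction to the semistable locus is an equivalence \cite[Theorem 1.1]{HL}; see also \cite{BFK}. So we obtain an embedding
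$$\iota\colon D^b(Y)\into D^b\big([\widetilde Y/G]\big).$$

\emph{Step 3: approximating $BG$.} Let $\cE$ be the image under $\iota$ of a generator, and write $G=(\C^*)^\rho$. Since $\widetilde Y$ is smooth and projective, the non-equivariant Ext algebra $\Ext^*_{\widetilde Y}(\cE,\cE)$ is a finite-dimensional representation of $G$. Choose $w\ge1$ such that its weights lie in $[-w,w]^\rho$.

We use a variant of the usual finite-dimensional approximations to a classifying space \cite{Tot}. Let $Q=(\P^w\times\P^w)^\rho$, and let $\widetilde Q\to Q$ be the $G$-torsor defined by the $\rho$ line bundles $\cO(1,-1)$. The bundle $\cO(a,-a)$ has no cohomology when $0<|a|\le w$. So the line bundle $\cO_Q(\chi)$ associated to any nonzero weight $\chi\in[-w,w]^\rho$ has no cohomology. Put
$$Y':=(\widetilde Y\times\widetilde Q)/G,$$
with its projection $g\colon Y'\to[\widetilde Y/G]$. Pushing down to $Q$ and using flat base change gives
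\begin{align*}
\Ext^*_{Y'}(g^*\cE,g^*\cE)&=\bigoplus_\chi\Ext^*_{\widetilde Y}(\cE,\cE)_\chi\otimes H^*\big(Q,\cO_Q(\chi)\big)\\
&=\Ext^*_{\widetilde Y}(\cE,\cE)^G.
\end{align*}
So $g^*\iota$ is fully faithful on the shifts of a generator, and hence on all of $D^b(Y)$.

Finally, $Y'$ lies in the smooth projective toric variety $P'=(P\times\widetilde Q)/G$. It is the intersection of the divisors induced by the $G$-invariant divisors which cut out $\widetilde Y$. Over each standard affine chart of $Q$, the toric variety $P'$ is the product of $P$ with that chart, and the divisors are pulled back from $P$. So $Y'$ is nondegenerate.
\end{proof}

\subsection{Examples}\label{examples}

The mirror quintic is a smooth toric compactification of the zero locus of
$$x_1+x_2+x_3+x_4+\frac1{x_1x_2x_3x_4}-5\psi.$$
This polynomial is nondegenerate whenever $\psi^5\ne1$, so all these threefolds are Fano visitors. In the same way Theorem \ref{B} applies to all the nondegenerate Calabi--Yau hypersurfaces and complete intersections of Batyrev and Borisov \cite{Ba,BB}, viewed as orbifolds when necessary.

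A Laurent polynomial with affinely independent exponents is always nondegenerate. So the classical Godeaux surface, which is the image of the Fermat quintic in the toric variety $\P^3/\mu_5$, is a Fano visitor. Its host contains the quasi-phantom category of \cite{BBS}.

For any prime $p$, let $\mu_p$ act on $\P^{3p-1}$ through three copies of its regular representation. A general collection of $3p-3$ invariant forms of degree $p$ cuts out a smooth simply connected surface which misses the fixed planes. The quotient $Y$ is a Fano visitor by Theorem \ref{B}. It has a line bundle $L$ whose first Chern class has order $p$, so $[L]-[\cO]$ is a torsion class in $K^0_{\mathrm{top}}(Y)$ of order divisible by $p$. This group is a summand of $K^0_{\mathrm{top}}(X)$ for any host $X$. By the Atiyah--Hirzebruch spectral sequence, $X$ is a Fano manifold with $p$-torsion in $H^*(X,\Z)$.

\section{Hosts in families}

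Let $\cY\to B$ be a smooth projective family. A \emph{family of Fano hosts} is a smooth projective family $\cX\to B$ of Fano manifolds, together with a perfect complex on $\cY\times_B\cX$ which defines a fully faithful functor on each fibre. The construction of Section \ref{host} produces these locally on the space of equations: if we vary the coefficients of $\phi$ or of the $s_j$ a little and keep $\gamma$ fixed, then $X$ stays smooth.

Fano manifolds have unobstructed deformations, and semiorthogonal components deform along with the variety containing them \cite{BOR}. This suggests that a host cannot follow an obstructed deformation of $Y$. We prove the first-order version of this directly, using Atiyah classes as in \cite{HT,To}.

\begin{prop}\label{bracket}
Let $X$ be a Fano host of $Y$, with kernel $\cK\in D^b(Y\times X)$. Let $\kappa_1,\kappa_2\in H^1(T_Y)$. Suppose that for $i=1,2$ there is a class $\lambda_i\in H^1(T_X)$ such that $\cK$ extends to a perfect complex on the first-order deformation $\kappa_i+\lambda_i$ of $Y\times X$. Then
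$$[\kappa_1,\kappa_2]=0\ \in\ H^2(T_Y).$$
\end{prop}

\begin{proof}
Contraction with the Atiyah class of $\cK$ defines maps
$$\alpha\colon H^q(T_{Y\times X})\To\Ext^{q+1}(\cK,\cK).$$
For $q=1$ this is the obstruction to extending $\cK$ \cite{HT}. So $\alpha(\kappa_i+\lambda_i)=0$.

We claim that $\ker\alpha$ is closed under the Lie bracket. Represent $\cK$ by a bounded complex of vector bundles, and form its Atiyah algebra $\cA$, as in \cite{IM}. In nonzero degrees this agrees with $\mathcal Hom^\bullet(\cK,\cK)$. A local section of $\cA^0$ is a vector field $\zeta$ together with a degree zero $\C$-linear operator $\nabla$ on $\cK$ such that $\nabla(fk)=f\nabla k+\zeta(f)k$. Graded commutators make $\cA$ a sheaf of dg Lie algebras, and there is an exact sequence
$$0\To\mathcal Hom^\bullet(\cK,\cK)\To\cA\To T_{Y\times X}\To0$$
whose connecting map is $\pm\alpha$. So $\ker\alpha$ is the image of the map of graded Lie algebras $\mathbb H^*(\cA)\to H^*(T_{Y\times X})$, which proves the claim.

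Vector fields on $Y$ commute with vector fields on $X$, so we deduce that
$$\alpha\big([\kappa_1,\kappa_2]+[\lambda_1,\lambda_2]\big)=0.$$
By Akizuki--Nakano vanishing, $H^2(T_X)=H^2\big(\Omega_X^{\dim X-1}\otimes K_X^{-1}\big)=0$. Hence $[\lambda_1,\lambda_2]=0$, and it remains to see that $\alpha$ is injective on $H^2(T_Y)$.

The component of the Atiyah class of $\cK$ along $Y$ is the convolution of $\cK$ with the universal Atiyah class $\cO_\Delta\to\Delta_*\Omega_Y[1]$. So on $H^2(T_Y)$ the map $\alpha$ factors as
$$H^2(T_Y)\To\Ext^3_{Y\times Y}(\cO_\Delta,\cO_\Delta)\To\Ext^3_{Y\times X}(\cK,\cK).$$
The first arrow is the inclusion of a summand in the Hochschild--Kostant--Rosenberg decomposition \cite{Ca}. The second is convolution with $\cK$. If $\cK^R$ is the right adjoint kernel, then full faithfulness says that the unit $\cO_\Delta\to\cK^R\circ\cK$ is an isomorphism. By adjunction, the second arrow is therefore an isomorphism too.
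\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $A=C_1\times C_2$ be a product of smooth plane cubics. Let $a,a'\in H^1(\cO_A)$ be nonzero classes pulled back from $C_1$ and $C_2$ respectively, with \v Cech representatives $a_{ij}$ and $a'_{ij}$. Put $B=\{uv=0\}$. Because $uv=0$, the matrices
$$\begin{pmatrix}1&u\,a_{ij}\\ v\,a'_{ij}&1\end{pmatrix}$$
satisfy the cocycle condition on $A\times B$. They define a rank two bundle, and we let $\cY\to B$ be its projectivisation.

The central fibre is $Y=A\times\P^1$. Let $e,f,h$ be the standard basis of $H^0(T_{\P^1})=\mathfrak{sl}_2$. Up to sign, the Kodaira--Spencer classes of the two branches are $a\otimes e$ and $a'\otimes f$. Their bracket is
$$(a\cup a')\otimes h\ \in\ H^2(\cO_A)\otimes\mathfrak{sl}_2\ \subset\ H^2(T_Y),$$
which is nonzero. By Proposition \ref{bracket} there is no family of Fano hosts over the first-order neighbourhood of the node.

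The other fibres are $\P(\cF_1)\times C_2$ and $C_1\times\P(\cF_2)$, where $\cF_i$ is the nonsplit self-extension of $\cO_{C_i}$. For a smooth cubic $C=\{g=0\}$, the kernel of $dg\colon\cO_C(1)^{\oplus3}\to\cO_C(3)$ is an extension of $T_C\cong\cO_C$ by $\cO_C$ with class $c_1(\cO_C(1))\ne0$. So the corresponding ruled surface is
$$\Big\{g(x)=0,\ \ \sum_ky_k\,\partial_kg(x)=0\Big\}\ \subset\ \P^2\times\P^2.$$
Thus every fibre of $\cY$ is an intersection of smooth divisors meeting transversely in a product of projective spaces. By Bertini's theorem these are nondegenerate for a general choice of coordinates on each factor. So every fibre is a Fano visitor by Theorem \ref{general}(ii).
\end{proof}

\end{document}
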